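\documentclass[11pt,a4paper]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ku}{\K_{\mathrm u}(X)}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Amenability of coarse spaces and translation algebras]{Amenability of coarse spaces and their translation algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara, Li, Lled\'o and Wu proved that a locally finite extended metric space is amenable, or properly amenable, exactly when its translation algebra over a field has the corresponding property. They also characterized both properties in terms of proper infiniteness. We give a short elementary proof of these results in their full generality. The amenable and the properly amenable cases are settled by the same argument.
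\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

By F\o lner's criterion \cite{Foelner55}, a group is amenable when it has finite subsets that are almost invariant under translation. This condition makes sense well beyond groups. Block and Weinberger \cite{BW92} formulated it for metric spaces, using finite sets with small boundary, and Elek \cite{Elek03} studied it for algebras over a field, using almost invariant subspaces of finite dimension. In both settings one may ask in addition that the almost invariant objects contain any prescribed finite set. This stronger property is called \emph{proper} amenability.

The two settings are linked by the translation algebra $\Ku$ of a space $X$, which is spanned by the partial bijections of $X$ of bounded displacement (see \cite[Chapter~4]{Roe03}). Elek \cite{Elek97} showed that the translation algebra of a finitely generated group detects its amenability. For general spaces, Ara, Li, Lled\'o and Wu proved the following result \cite[Theorems~6.3 and~6.4]{ALLW1}.

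\begin{thmintro}[cf., Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ be a non-empty locally finite extended metric space and let $\K$ be a field. Then $X$ is (properly) amenable if and only if $\Ku$ is (properly) algebraically amenable.

Amenability fails exactly when $\Ku$ is properly infinite or, equivalently for any given $n\geq2$, contains the Leavitt algebra $L_\K(1,n)$ unitally. Proper amenability fails exactly when the quotient of $\Ku$ by some finite-dimensional ideal is properly infinite.
\end{thmintro}

A $C^*$-algebraic version appears in \cite{ALLW2}, and a version for the rank condition and subsets of groups in \cite{LO}. The proof in \cite{ALLW1} is the only one we know in the generality above, and it draws on most of Sections~2--4 of that paper. We replace it by four short steps.

\begin{enumerate}
\item If $X$ is not properly amenable, then its finite components form a finite set, outside which every finite set expands by the factor $n$ (Lemma~\ref{lem:expansion}). The proof takes one largest non-expanding set and notes that it meets all the others. This replaces the case analysis comparing amenability with proper amenability in \cite[Section~2.1]{ALLW1}, where F\o lner sets of maximal size are already used.

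\item Expansion by the factor $n$ yields an exactly $n$-to-one map of bounded displacement (Lemma~\ref{lem:map}). We obtain it by improving the identity map along paths, and its fibres give the relations of $L_\K(1,n)$ at once. This replaces three steps of \cite{ALLW1}: a marriage-type argument, a Bernstein--Schr\"oder argument, and the embedding of $L_\K(1,n)$ into $L_\K(1,2)$ from \cite{BS16}.

\item A rank--nullity count bounds the dimension of F\o lner subspaces in any algebra that is properly infinite modulo a finite-dimensional ideal (Proposition~\ref{prop:count}). In \cite{ALLW1} this implication passes through invariant dimension measures, whose construction uses an ultrafilter and a structure theorem for algebras that are amenable but not properly so.

\item A F\o lner set $F$ gives a F\o lner subspace of dimension $|F|$, spanned by matrix units taken from one column per component (Proposition~\ref{prop:columns}). The corners of dimension $|F|^2$ used in \cite{ALLW1} require a commutator computation and a selection of good components, and neither is needed here.
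\end{enumerate}

Several of the techniques are classical. The route from a doubling condition to a paradoxical decomposition by way of matchings is due to Deuber, Simonovits and S\'os \cite{DSS95}; see also \cite[Theorem~32]{CGH99}. The statement of Lemma~\ref{lem:map} is a special case of Hall's harem theorem \cite[Appendix~H]{CC10}. Our direct proof of it combines augmenting paths (cf., \cite{Berge57,Hakimi65}) with compactness as in \cite{HV50}. The count in the third step is of the kind used to show that amenable algebras have invariant basis number \cite{Elek03}. F\o lner subspaces inside prescribed left ideals, as in the fourth step, are studied for Steinberg algebras in \cite{HR26}.

Besides the compactness of a product of finite sets, the only result we quote is the simplicity of $L_\K(1,n)$. It serves only to show that a homomorphism defined on this algebra is injective. The results of \cite{ALLW1} on dimension measures and Leavitt path algebras are neither used nor reproved.

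\bigskip

\paragraph{\bf Contents:}
Section~\ref{sec:metric} contains the first two steps, which concern only metric spaces. Section~\ref{sec:algebra} contains the third, which concerns only algebras. In Section~\ref{sec:translation} we carry out the fourth step and prove the theorem.

\bigskip

\paragraph{\bf Notations:}
The cardinality of a set $F$ is $|F|$. Algebras and dimensions are taken over a fixed field $\K$, and ideals are two-sided.

\section{Amenability and expansion in metric spaces}\label{sec:metric}

In this section we show that a space which is not properly amenable admits, after removal of its finite components, an $n$-to-one map of bounded displacement.

Let $(X,d)$ be a non-empty \emph{extended} metric space, so that $d$ may take the value $\infty$. We assume that $X$ is \emph{locally finite}: the closed balls $B_R(x)$ of finite radius are finite. No uniform bound on their size is required. The classes of the relation $d(x,y)<\infty$ are the \emph{components} of $X$. Throughout, $Y$ denotes the union of the finite components. For $F\subset X$ and $R>0$ put
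\[
 N_RF:=\bigcup_{x\in F}B_R(x)\;,\qquad \partial_RF:=N_RF\cap N_R(X\setminus F)\;.
\]
No point of $F$ is within distance $R$ of a point outside $N_RF$. Together with the triangle inequality, this gives the second of the inclusions
\begin{equation}\label{eq:boundary}
 N_RF\setminus F\subset\partial_RF\;,\qquad \partial_R(N_RF)\subset N_{2R}F\setminus F\;,
\end{equation}
and the first is immediate.

\begin{definition}
A non-empty finite set $F\subset X$ is \emph{$(R,\varepsilon)$-F\o lner} if $|\partial_RF|\leq\varepsilon|F|$. The space $X$ is \emph{amenable} if such a set exists for all $R,\varepsilon>0$. It is \emph{properly amenable} if, moreover, the set can always be chosen to contain any given finite subset of $X$.
\end{definition}

A union of components has empty boundary. Hence $X$ is amenable if $Y\neq\emptyset$, and properly amenable if $X$ is finite.

\begin{lemma}\label{lem:expansion}
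Suppose that $X$ is not properly amenable, and let $n\geq2$. Then $Y$ is finite, and there is $R>0$ such that $|N_RF|\geq n|F|$ for every finite $F\subset X\setminus Y$.
\end{lemma}

\begin{proof}
There are $r,\varepsilon>0$ and a finite set $S$ such that $|\partial_rF|\geq\varepsilon|F|$ for all finite $F\supset S$. Applying this to $N_rF$ and using \eqref{eq:boundary}, we get $|N_{2r}F|\geq(1+\varepsilon)|F|$ for all finite $F\supset S$. By iteration, there is $s>0$ with $|N_sF|\geq(n+1)|F|$ for all finite $F\supset S$. With $C:=|N_sS|$, every finite $F\subset X$ therefore satisfies
\[
 |N_sF|+C\geq|N_s(F\cup S)|\geq(n+1)|F|\;.
\]
Call a finite set $F$ \emph{thin} if $|N_sF|<n|F|$. By the last inequality, thin sets have fewer than $C$ points. A non-empty finite union of finite components is thin, so $Y$ is finite.

Let $Z$ be a thin set of largest cardinality, or $Z=\emptyset$ if there is none. The union of two disjoint thin sets is thin, so $Z$ meets every thin set. The finitely many points of $Z\setminus Y$ lie in infinite components. We can thus choose $R\geq s$ with $|B_R(z)|\geq nC$ for all $z\in Z\setminus Y$.

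Now let $F\subset X\setminus Y$ be finite. If $F$ is not thin, then $|N_RF|\geq|N_sF|\geq n|F|$. If $F$ is thin, then it contains a point of $Z\setminus Y$, and $|N_RF|\geq nC>n|F|$.
\end{proof}

The next lemma will be applied to the space $X\setminus Y$.

\begin{lemma}\label{lem:map}
Let $n\geq2$ be an integer, and suppose that $|N_RF|\geq n|F|$ for every finite $F\subset X$. Then there is a map $g\colon X\to X$ such that $d(x,g(x))\leq R$ and $|g^{-1}(x)|=n$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $G$ be the set of maps $g\in\prod_{y\in X}B_R(y)$ all of whose fibres have at most $n$ points. It contains the identity. The fibre $g^{-1}(x)$ depends only on the finitely many values $g(y)$ with $y\in B_R(x)$. Hence $G$ is compact in the product topology, and each condition $|g^{-1}(x)|=n$ is closed. It is therefore enough to satisfy these conditions for all $x$ in a given finite set $F$.

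Choose $g\in G$ maximizing $|g^{-1}(F)|$, and suppose that $|g^{-1}(x_0)|<n$ for some $x_0\in F$. Draw an arrow $x\to g(y)$ whenever $y\in B_R(x)$. Let $D$ be the set of points reachable from $x_0$ along arrows, including $x_0$ itself. Then $N_RD\subset g^{-1}(D)$. If $D$ were contained in $F$, it would be finite with
\[
 |N_RD|\leq|g^{-1}(D)|<n|D|\;,
\]
contrary to the hypothesis. So there is a path $x_0\to x_1\to\dots\to x_k$ of distinct points with $x_k\notin F$.

Write $x_i=g(y_i)$ with $y_i\in B_R(x_{i-1})$ for $1\leq i\leq k$. The points $y_i$ are distinct, so we may modify $g$ by sending each $y_i$ to $x_{i-1}$ instead of $x_i$. The fibre over $x_0$ gains a point, the fibre over $x_k$ loses one, and all other fibres keep their size. The new map lies in $G$ and has a larger preimage of $F$, which is a contradiction.
\end{proof}

\section{Algebraic amenability and proper infiniteness}\label{sec:algebra}

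We now turn to algebras, and show by counting dimensions that proper infiniteness obstructs amenability.

\begin{definition}
Let $\cA$ be an algebra, $\cF\subset\cA$ a finite set and $\varepsilon>0$. A non-zero finite-dimensional subspace $W\subset\cA$ is \emph{$(\cF,\varepsilon)$-F\o lner} if
\[
 \dim(aW+W)\leq(1+\varepsilon)\dim W\quad\text{for all } a\in\cF\;.
\]
The algebra is \emph{algebraically amenable} if such a subspace exists for all $\cF$ and $\varepsilon$. It is \emph{properly algebraically amenable} if $W$ can always be chosen to contain $\cF$.
\end{definition}

A non-zero unital algebra is \emph{properly infinite} if it has orthogonal idempotents $e_1,e_2$ of the form $e_i=v_iu_i$ with $u_iv_i=1$. In that case $u_iv_j=u_ie_ie_jv_j$, so
\begin{equation}\label{eq:pi}
 u_iv_j=\delta_{ij}1\quad\text{for } i,j\in\{1,2\}\;.
\end{equation}
Conversely, \eqref{eq:pi} gives such idempotents $e_i:=v_iu_i$.

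For $n\geq 2$, the \emph{Leavitt algebra} $L_\K(1,n)$ is the unital algebra with generators $u_1,\dots,u_n$, $v_1,\dots,v_n$ and relations
\begin{equation}\label{eq:leavitt}
 u_iv_j=\delta_{ij}1\;,\qquad \sum_{i=1}^nv_iu_i=1\;.
\end{equation}
It is simple for every field $\K$ and every $n\geq2$ \cite[Theorem~2]{Leavitt65}.

\begin{proposition}\label{prop:count}
Let $\cA$ be a unital algebra with a finite-dimensional ideal $I$ such that $\cA/I$ is properly infinite. Then $\cA$ is not properly algebraically amenable. If $I=0$, then $\cA$ is not algebraically amenable.
\end{proposition}

\begin{proof}
Choose $u_i,v_i\in\cA$ satisfying \eqref{eq:pi} modulo $I$. If $v_1a+v_2b\in I$, then multiplying on the left by $u_1$ and by $u_2$ gives $a,b\in I$. Thus $(a,b)\mapsto v_1a+v_2b$ has kernel inside $I\oplus I$. It also embeds $\cA/I\oplus\cA/I$ linearly into $\cA/I\neq0$, so $\cA$ is infinite-dimensional.

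Restricting this map to $W\oplus W$, where $W$ is $(\{v_1,v_2\},\frac14)$-F\o lner, we obtain
\[
 2\dim W-2\dim I\leq\dim(v_1W+v_2W+W)\leq\tfrac32\dim W\;.
\]
Hence $\dim W\leq4\dim I$. If $I=0$, no such $W$ exists. In general, let $\cF$ consist of $v_1$, $v_2$ and $4\dim I+1$ linearly independent elements. Then no $(\cF,\frac14)$-F\o lner subspace contains $\cF$.
\end{proof}

\section{Translation algebras}\label{sec:translation}

In this last section we transfer both F\o lner sets and $n$-to-one maps from the space to its translation algebra, and deduce the theorem.

Let $X$ be as in Section~\ref{sec:metric}, and let $\K[X]$ be the vector space with basis $\{\delta_x\}_{x\in X}$. A \emph{partial translation} is a bijection $t\colon A\to B$ between subsets of $X$ such that $d(x,t(x))$ is bounded on $A$. It defines an operator $V_t$ on $\K[X]$ by $V_t\delta_x=\delta_{t(x)}$ for $x\in A$ and $V_t\delta_x=0$ otherwise. When $t$ is the identity of $A$ we write $P_A$ for $V_t$.

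\begin{definition}
The \emph{translation algebra} $\Ku$ is the subalgebra of $\mathrm{End}_\K(\K[X])$ generated by the operators $V_t$. Its unit is $P_X$.
\end{definition}

An operator $T$ has \emph{propagation at most $R$} if, for every $x$, we can write $T\delta_x=\sum_{y\in B_R(x)}T_{yx}\delta_y$ with $T_{yx}\in\K$. Each $V_t$ has finite propagation, and hence so does every element of $\Ku$.

\begin{proposition}\label{prop:columns}
If $X$ is (properly) amenable, then $\Ku$ is (properly) algebraically amenable.
\end{proposition}

\begin{proof}
Fix a base point in each component, and let $o(x)$ be the base point of the component of $x$. Let $E_x\in\Ku$ be the operator of the partial translation $\{o(x)\}\to\{x\}$. The $E_x$ are distinct matrix units, so $W_F:=\spn\{E_x:x\in F\}$ has dimension $|F|$ for every finite $F\subset X$.

Let $\varepsilon>0$ and a finite set $\cF\subset\Ku$ be given. Choose $R>0$ bounding the propagation of the elements of $\cF$. For $T\in\cF$ we have $TE_x=\sum_{y\in B_R(x)}T_{yx}E_y$, because $o$ is constant on $B_R(x)$. Thus $TW_F+W_F\subset W_{N_RF}$, and \eqref{eq:boundary} gives
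\[
 \dim(TW_F+W_F)\leq|F|+|\partial_RF|\;.
\]
So $W_F$ is $(\cF,\varepsilon)$-F\o lner whenever $F$ is $(R,\varepsilon)$-F\o lner.

Suppose now that $X$ is properly amenable. If $X$ is finite, take $W=\Ku$. Otherwise there is an $(R,\varepsilon/2)$-F\o lner set $F$ with $|F|\geq4|\cF|/\varepsilon$. Then $W:=W_F+\spn\cF$ contains $\cF$, and for $T\in\cF$,
\[
 \dim(TW+W)\leq(1+\varepsilon/2)|F|+2|\cF|\leq(1+\varepsilon)|F|\leq(1+\varepsilon)\dim W\;.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:leavitt}
Suppose that $X$ is not properly amenable, and let $n\geq2$. Then $I:=P_Y\Ku$ is a finite-dimensional ideal, and $\Ku/I$ contains $L_\K(1,n)$ as a unital subalgebra. If $X$ is not amenable, then $I=0$.
\end{proposition}

\begin{proof}
The set $Y$ is finite by Lemma~\ref{lem:expansion}, and it is empty if $X$ is not amenable. As $Y$ is a union of components, $P_Y$ commutes with every operator of finite propagation. Hence $I=P_Y\Ku P_Y$ is an ideal of dimension at most $|Y|^2$. Since $X$ is infinite, $X':=X\setminus Y$ is non-empty and $\Ku/I\neq0$.

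Neighbourhoods of subsets of $X'$ stay in $X'$, so Lemmas~\ref{lem:expansion} and~\ref{lem:map} give an exactly $n$-to-one map $g\colon X'\to X'$ of bounded displacement. List each fibre as $g^{-1}(x)=\{t_1(x),\dots,t_n(x)\}$. Then $t_1,\dots,t_n$ are partial translations with domain $X'$ whose ranges partition $X'$. Therefore
\[
 V_{t_i^{-1}}V_{t_j}=\delta_{ij}P_{X'}\;,\qquad\sum_{i=1}^nV_{t_i}V_{t_i^{-1}}=P_{X'}\;.
\]
Modulo $I$ we have $P_{X'}=1$, and these are the relations \eqref{eq:leavitt}. The resulting unital homomorphism $L_\K(1,n)\to\Ku/I$ is injective by simplicity.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a non-empty locally finite extended metric space, $\K$ a field and $n\geq2$ an integer. The following conditions are equivalent:
\begin{enumerate}
 \item[(A1)] $X$ is amenable.
 \item[(A2)] $\Ku$ is algebraically amenable.
 \item[(A3)] $\Ku$ is not properly infinite.
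 \item[(A4)] $\Ku$ has no unital subalgebra isomorphic to $L_\K(1,n)$.
\end{enumerate}
The following conditions are also equivalent:
\begin{enumerate}
 \item[(B1)] $X$ is properly amenable.
 \item[(B2)] $\Ku$ is properly algebraically amenable.
 \item[(B3)] No quotient of $\Ku$ by a finite-dimensional ideal is properly infinite.
 \item[(B4)] No such quotient has a unital subalgebra isomorphic to $L_\K(1,n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the two lists together.

(1) $\Rightarrow$ (2): This is Proposition~\ref{prop:columns}.

(2) $\Rightarrow$ (3): This is Proposition~\ref{prop:count}, with $I=0$ for the first list.

(3) $\Rightarrow$ (4): The relations \eqref{eq:leavitt} include \eqref{eq:pi}.

(4) $\Rightarrow$ (1): This is the contrapositive of Proposition~\ref{prop:leavitt}. For the first list, note that a non-amenable space is not properly amenable, and that $I=0$ in this case.
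\end{proof}

\begin{remark}
The proof uses only that $\Ku$ contains the operators $V_t$ and consists of operators of finite propagation. Theorem~\ref{thm:main} therefore holds for every algebra between $\Ku$ and the algebra of all operators of finite propagation on $\K[X]$.
\end{remark}

\end{document}
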